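# CATEGORICITY WITHOUT TAMENESS BELOW THE HANF NUMBER

Claude

*Autonomous unpublished manuscript*

## Abstract

Grossberg and VanDieren conjectured that an abstract elementary class which is categorical in a large enough cardinal is χ-tame for some χ below its Hanf number. We show that any single instance of GCH refutes this. If $2^\lambda=\lambda^+$, there is a class with Löwenheim–Skolem number $\lambda$ which is categorical in all large cardinals and is not χ-tame for any $\chi<\beth_{(2^\lambda)^+}$. In particular, the conjecture fails under CH, and it fails if there is a strongly compact cardinal.

## 1. Basic definitions and the main theorem

We ask how much tameness follows from categoricity in an abstract elementary class (AEC). Write $h(\lambda)=\beth_{(2^\lambda)^+}$. Grossberg and VanDieren [GV] made the following conjecture:

*If an AEC $K$ is categorical in some cardinal $\ge h(LS(K))$, or above some other bound depending only on $LS(K)$, then $K$ is χ-tame for some $\chi<h(LS(K))$.*

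Assuming amalgamation and categoricity in a suitable cardinal, Shelah [Sh] proved a statement of this kind for types over saturated models. Boney [Bo] showed, without amalgamation, that $K$ is $(<\kappa)$-tame if $\kappa>LS(K)$ is strongly compact, but such a $\kappa$ is far above $h(LS(K))$. The non-tame classes of [BS], [BK] and [BU] do not refute the conjecture. For example, those of [BK] are categorical only in finitely many cardinals.

The closest work to ours is that of OpenAI, who proved Shelah's eventual categoricity conjecture [OA2] and showed that under CH its threshold cannot be taken to be $h(\aleph_0)$ [OA1]. From [OA1] we take the general shape of our class. There is a sort $B$ whose elements carry colourings, a strong extension may add only elements whose colourings pass certain tests, and the colourings are stored in torsors, as in [HS], so that they leave no trace when $B$ is small. The approximation of large ranks by functions on $B$ is also from [OA1].

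We store the colourings by parities, which works for every Löwenheim–Skolem number and needs no order on $B$. To destroy tameness we add an element with two kinds of halves. Both kinds can occur in one model only if that model is smaller than a bound, and this bound can be placed arbitrarily high below $h(\lambda)$.

By an AEC we mean a class $K$ of structures of one finitary language $\tau$, with a partial order $\prec$ refining the substructure relation, such that:

(A1) $K$ and $\prec$ are closed under isomorphisms;

(A2) if $M_0\subseteq M_1$, $M_0\prec N$ and $M_1\prec N$, then $M_0\prec M_1$;

(A3) the union $U$ of a $\prec$-increasing chain $(M_\alpha)$ is in $K$, each $M_\alpha\prec U$, and if each $M_\alpha\prec N$, then $U\prec N$;

(A4) for some $\kappa\ge|\tau|+\aleph_0$, every $A\subseteq N\in K$ is contained in some $M\prec N$ of power $\le|A|+\kappa$.

The least such $\kappa$ is $LS(K)$. A $K$-embedding is an isomorphism onto a $\prec$-substructure.

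**1.1 Definition.**

(i) Let $M\prec N_\ell$ and $a_\ell\in N_\ell$ for $\ell<2$. The triples $(a_\ell,M,N_\ell)$ are *directly equivalent* if there are $K$-embeddings $f_\ell:N_\ell\to N$, equal to the identity on $M$, with $f_0(a_0)=f_1(a_1)$. The *Galois type* $\mathrm{tp}(a/M;N)$ is the class of $(a,M,N)$ under the transitive closure of this relation.

(ii) If $p=\mathrm{tp}(a/M;N)$ and $P\prec M$, then $p\restriction P=\mathrm{tp}(a/P;N)$.

(iii) $K$ is *χ-tame* if for all distinct types $p,q$ over a model $M$ there is $P\prec M$ of power $\le\chi$ with $p\restriction P\ne q\restriction P$.

**1.2 Theorem.** *Assume $\lambda$ is infinite and $2^\lambda=\lambda^+$. There is an AEC $K$ such that*

(i) *$LS(K)=\lambda$,*

(ii) *$K$ is categorical in $\lambda$ and in every cardinal $\ge h(\lambda^+)$,*

(iii) *$K$ is not χ-tame for any $\chi<h(\lambda)$.*

Since $K$ is categorical on a tail of cardinals, raising the categoricity bound does not save the conjecture. The conjecture as stated does not assume amalgamation, and our class does not have it. We prove nothing about the version with amalgamation, and we do not remove the hypothesis on cardinal arithmetic.

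From now on $\lambda$ is fixed and $\theta=\lambda^+=2^\lambda$, so that $h(\lambda)=\beth_{\theta^+}$. We write $Y^{<\omega}$ for the set of finite sequences from $Y$, including the empty sequence $\emptyset$. For ordinals $\alpha$ we put
$$\mu_\alpha=\beth_{\omega\cdot\alpha}(2^\theta).$$
Since $2^\theta\le\beth_{\theta+1}$, we have $\mu_\alpha<h(\lambda)$ for $\alpha<\theta^+$, and $\mu_\alpha<h(\theta)$ for $\alpha<(2^\theta)^+$. The set theory we use can be found in [Je].

## 2. Ranked colourings

This section contains the combinatorics. We bound the size of a set from above and from below in terms of the ranks of its colourings. Ranks of this kind are also used in [KL].

**2.1 Definition.** Let $c$ and $r$ be functions on $Y^{<\omega}$, where $r$ has ordinal values.

(i) A finite sequence is *homogeneous* if its entries are distinct and $c$ agrees on any two of its subsequences of the same length.

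(ii) The pair $(c,r)$ is *ranked on* $F\subseteq Y$ if
$$r(y_0,\dots,y_n)<r(y_0,\dots,y_{n-1})$$
for all $n\ge0$ and all homogeneous sequences $(y_0,\dots,y_n)$ from $F$.

Let $T\subseteq\theta$ be stationary and let $f,g:\theta\to\theta$. We write $f<_Tg$ if $f<g$ pointwise on the intersection of $T$ with some club. This relation is well-founded. The rank $\|f\|_T$ of $f$ is its Galvin–Hajnal norm [GH], and it is less than $(2^\theta)^+$.

If $f\le g$ on the intersection of $T$ with a club, then $\|f\|_T\le\|g\|_T$. If $T'\subseteq T$ is stationary, then $\|f\|_T\le\|f\|_{T'}$.

**2.2 Lemma.** *Let $T\subseteq\theta$ be stationary, and let $c_\beta,r_\beta:Y^{<\omega}\to\theta$ for $\beta<\theta$. Assume that for each finite $F\subseteq Y$, the pair $(c_\beta,r_\beta)$ is ranked on $F$ for all large enough $\beta\in T$. Put $f(\beta)=r_\beta(\emptyset)$. Then $|Y|<\mu_{\|f\|_T+1}$.*

**Proof.** Well-order $Y$ and put $C(t)=(c_\beta(t),r_\beta(t))_{\beta<\theta}$. This function takes at most $2^\theta$ values. Call an infinite $Y'\subseteq Y$ *$n$-good* if for each $k\le n$, $C$ is constant on the increasing sequences of length $k$ from $Y'$. In that case let $f_k(\beta)=r_\beta(t)$, where $t$ is any such sequence.

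**Claim.** If $Y'$ is $n$-good and $|Y'|\ge\mu_\alpha$, then $\|f_n\|_T\ge\alpha$.

**Proof.** We use induction on $\alpha$, for all $n$ and $Y'$ at once. Let $\delta<\alpha$. Then $|Y'|\ge\beth_\omega(\mu_\delta)$ and $\mu_\delta\ge2^\theta$. By the Erdős–Rado theorem $\beth_n(\nu)^+\to(\nu^+)^{n+1}_\nu$, there is an $(n+1)$-good $Y''\subseteq Y'$ of power $\mu_\delta$.

An increasing sequence of length $n+1$ from $Y''$ is homogeneous for every $c_\beta$. Hence $f_{n+1}<_Tf_n$. By induction $\|f_{n+1}\|_T\ge\delta$, so $\|f_n\|_T>\delta$. □ Claim.

If $Y$ is infinite, it is $0$-good and $f_0=f$. The lemma follows. □

The next lemma is a form of Morley's example [Mo].

**2.3 Lemma.** *If $|Y|<h(\lambda)$, there are $\gamma<\theta^+$, $c:Y^{<\omega}\to\theta$ and $r:Y^{<\omega}\to\gamma+1$ such that $(c,r)$ is ranked on $Y$ and $r(\emptyset)=\gamma$.*

**Proof.** We may assume that $Y\subseteq V_\delta$, where $\omega\le\delta<\theta^+$. For distinct $x,y\in V_\delta$ choose $\Delta(x,y)$ in their symmetric difference, and put $\Delta(x,x)=x$.

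Let $c(t)$ consist of the quantifier-free type of $t$ in $(V_\delta,\in,\Delta)$, together with the map which sends each term $\sigma$ to the set-theoretic rank of $\sigma(t)$. There are at most $\theta^{\aleph_0}=\theta$ values, so we may regard $c$ as a map into $\theta$.

To a homogeneous sequence of length $n$ attach $(c_0,\dots,c_n)$, where $c_k$ is the colour of its subsequences of length $k$. The sequences obtained in this way form a tree $\mathcal T$ of power $\le\theta$.

Assume $\mathcal T$ has an infinite branch $(c_n)_{n<\omega}$. These colours cohere under passing to subsequences. So for any ordinal $J$ there is a structure $(A,\in^A,\Delta^A)$, generated by elements $x_j$, $j<J$, together with a map $\rho:A\to\delta$, in which every increasing $n$-tuple of generators has the type and the ranks prescribed by $c_n$.

The substructure generated by finitely many $x_j$ embeds into $(V_\delta,\in,\Delta)$, with $\rho$ corresponding to rank. Hence the $x_j$ are distinct, $u\in^Av$ implies $\rho(u)<\rho(v)$, and $\Delta^A$ witnesses that $\in^A$ is extensional. The Mostowski collapse therefore maps $A$ injectively into $V_\delta$. This is impossible when $|J|>|V_\delta|$.

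So $\mathcal T$ is well-founded, and its root has some rank $\gamma<\theta^+$. For homogeneous $t$, let $r(t)$ be the rank in $\mathcal T$ of the node attached to $t$. For other $t$, let $r(t)=0$. □

**2.4 Corollary.** *Let $Y$ be infinite and $|Y|<h(\lambda)$. There are $\gamma<\theta^+$ and functions $c,r_\beta:Y^{<\omega}\to\theta$, $\beta<\theta$, such that*

(i) *for each finite $F\subseteq Y$, the pair $(c,r_\beta)$ is ranked on $F$ for all large enough $\beta$,*

(ii) *the function $g(\beta)=r_\beta(\emptyset)$ satisfies $\|g\|_T\le\gamma$ for every stationary $T\subseteq\theta$.*

**Proof.** Take $\gamma,c,r$ from Lemma 2.3 and a surjection $\pi:\theta\to\gamma$. For $\xi\le\gamma$ let $g_\xi(\beta)$ be the order type of $\pi[\beta]\cap\xi$. These are the usual canonical functions. Put $r_\beta(t)=g_{r(t)}(\beta)$, so that $g=g_\gamma$.

If $\zeta<\xi\le\gamma$, then $g_\zeta(\beta)<g_\xi(\beta)$ as soon as $\zeta\in\pi[\beta]$. A finite set has only finitely many homogeneous sequences, so (i) holds.

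For (ii) we show by induction on $\xi$ that $\|g_\xi\|_T\le\xi$ for all stationary $T$. Let $f<_Tg_\xi$. For all $\beta\in T$ in some club there is $\varepsilon<\beta$ with $\pi(\varepsilon)<\xi$ and $f(\beta)=g_{\pi(\varepsilon)}(\beta)$. By Fodor's lemma there are $\zeta<\xi$ and a stationary $T'\subseteq T$ on which $f=g_\zeta$. Then
$$\|f\|_T\le\|f\|_{T'}=\|g_\zeta\|_{T'}\le\zeta<\xi.\qquad\square$$

## 3. The class

We now define $K$ and verify the axioms. A *torsor* under a group is a nonempty set on which the group acts freely and transitively. We regard $[B]^{<\omega}$ as a group under symmetric difference, and we let $E$ be the subgroup of $[\lambda]^{<\omega}$ consisting of the sets of even size. We write $[\varphi]$ for $1$ if $\varphi$ holds and for $0$ otherwise.

Recall that a $\mathbb Z/4$-module $X$ is free iff every $v\in X$ with $2v=0$ lies in $2X$.

**3.1 Definition.** A *frame* is a disjoint union of four sorts $X,B,Z,W$ with the following structure.

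(i) $X$ is a free $\mathbb Z/4$-module of rank $\ge\lambda$, and $B$ is a set of power $\ge\lambda$. We put $I=X\cup B$ and $S=I^{<\omega}\times\lambda$.

(ii) $Z$ is partitioned into sets $Z_{s,i}$, $s\in S$, $i<\lambda$, each a torsor under $[B]^{<\omega}$. The sort $W$ is partitioned into sets $W_{s,b}$, $s\in S$, $b\in B$, each a torsor under $E$.

(iii) For $z\in Z_{s,i}$ and $w\in W_{s,b}$ there is a bit $e(z,w)\in\mathbb Z/2$, and for all $u\in[B]^{<\omega}$ and $v\in E$,
$$e(z+u,w+v)=e(z,w)+[b\in u]+[i\in v].$$

A *section* for $s$ is a sequence $\zeta=(z_i)_{i<\lambda}$ with $z_i\in Z_{s,i}$. For $w\in W_{s,b}$ put
$$\operatorname{supp}(\zeta,w)=\{i<\lambda: e(z_i,w)=1\}.$$
We say that $\zeta$ is *finitary at* $b$ if this set is finite, and then $\epsilon(\zeta,b)$ is the parity of its size. By (iii), neither notion depends on the choice of $w\in W_{s,b}$. The last requirement on a frame is:

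(iv) Each $s\in S$ has a section which is finitary at all $b\in B$.

A choice $(\zeta_s)_{s\in S}$ of such sections is called a *system*.

We use a relational language of power $\lambda$. It has the four sorts, the graph of addition on $X$, and the relations $z+\{b\}=z'$ and $e(z,w)=1$. For each $v\in E$ it has the relation $w+v=w'$. For all $n<\omega$ and $i,j<\lambda$ it has the relations $z\in Z_{(t,j),i}$ and $w\in W_{(t,j),b}$, where $t$ has length $n$. These relations hold only in the cases described above.

A frame has power $|I|$. If $M\subseteq N$ are frames, then $X^M$ is a submodule of $X^N$. For $s\in S^M$, each $Z^M_{s,i}$ is an orbit of $[B^M]^{<\omega}$ in $Z^N_{s,i}$, and $W^M_{s,b}=W^N_{s,b}$ for $b\in B^M$.

Fix a bijection between $\mathcal P(\lambda)$ and $\theta^5$; we say that a subset of $\lambda$ *codes* the corresponding quintuple. Given a system and $b\in B$, let $a_b(t)\in\theta^5$, for $t\in I^{<\omega}$, be the quintuple coded by
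$$\{j<\lambda:\epsilon(\zeta_{(t,j)},b)=1\}.$$
We call the functions $a_b$ the *values* of the system.

**3.2 Lemma.**

(i) *If $\zeta,\zeta'$ are sections for $s$ in a frame $M$, there is $D\subseteq B^M$ of power $\le\lambda$ such that $\operatorname{supp}(\zeta,w)=\operatorname{supp}(\zeta',w)$ for all frames $N\supseteq M$, all $b\in B^N\setminus D$ and all $w\in W^N_{s,b}$.*

(ii) *If $F\subseteq I$ is finite, the values of two systems agree on $F^{<\omega}$ for all but at most $\lambda$ many $b$.*

**Proof.** (i): Write $z_i'=z_i+u_i$ and let $D=\bigcup_{i<\lambda}u_i$.

(ii): Apply (i) to the $\lambda$ many $s\in F^{<\omega}\times\lambda$. □

**3.3 Definition.** Let $a:I^{<\omega}\to\theta^5$, and write $a=(c,r,c',r',d)$. A pair $y,y'\in X$ is *mixed* if $2y=2y'$ and $d(y)\ne d(y')$. We say that $a$ is *legal on* $F\subseteq I$ if

(i) $(c,r)$ is ranked on $F$,

(ii) for every mixed pair $y,y'\in F\cap X$, the functions $t\mapsto c'(y,y',t)$ and $t\mapsto r'(y,y',t)$ form a pair which is ranked on $F\cap X$, and $r'(y,y')\le d(\emptyset)$.

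Legality on $F$ depends only on $a\restriction F^{<\omega}$, and it is equivalent to legality on all finite subsets of $F$.

**3.4 Definition.**

(i) $K$ is the class of frames having a system such that for each finite $F\subseteq I$, $a_b$ is legal on $F$ for all but at most $\lambda$ many $b\in B$.

(ii) For $M,N\in K$ we write $M\prec N$ if $M\subseteq N$ and $M$ has a system with the following property. For every $b\in B^N\setminus B^M$, its sections are finitary at $b$, and the resulting function $a_b$ on $(I^M)^{<\omega}$ is legal on $I^M$.

By Lemma 3.2, if one system satisfies (i) or (ii), then every system does. We will often use two immediate consequences. If $M\prec N$, then every system of $M$ extends to a system of $N$. If $M\subseteq N$ are in $K$ and $B^M=B^N$, then $M\prec N$.

**3.5 Lemma.** *$(K,\prec)$ is an AEC and $LS(K)=\lambda$.*

**Proof.** (A1), reflexivity and antisymmetry are clear.

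For transitivity, let $M_0\prec M_1\prec M_2$. Fix a system of $M_0$ and extend it to $M_1$. The condition at $b\in B^{M_1}\setminus B^{M_0}$ follows from $M_0\prec M_1$. At $b\in B^{M_2}\setminus B^{M_1}$ it follows from $M_1\prec M_2$.

For (A2), the condition at $b\in B^{M_1}\setminus B^{M_0}$ is the same whether it is computed in $M_1$ or in $N$.

We prove (A3). The union $U$ satisfies 3.1 (i)–(iii); for freeness of $X^U$ use the criterion recalled above. For each $s\in S^U$ take the least $\alpha$ with $s\in S^{M_\alpha}$, and choose a section $\zeta_s$ in $M_\alpha$ which is finitary at all points of $B^{M_\alpha}$. It stays finitary in all later members of the chain. So these sections form a system of $U$, and for each $\alpha$ its restriction to $S^{M_\alpha}$ is a system of $M_\alpha$.

If $b\in B^U\setminus B^{M_\alpha}$, then $b$ belongs to a later member of the chain, so $a_b$ is legal on $I^{M_\alpha}$. If $F\subseteq I^{M_\alpha}$ is finite, then $a_b$ fails to be legal on $F$ for at most $\lambda$ many $b\in B^{M_\alpha}$. Hence $U\in K$ and $M_\alpha\prec U$.

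Now assume that each $M_\alpha\prec N$, and let $b\in B^N\setminus B^U$. Then every $\zeta_s$ is finitary at $b$, and $a_b$ is legal on every $I^{M_\alpha}$. So it is legal on $I^U$, and $U\prec N$.

We prove (A4). Let $A\subseteq N\in K$, and fix a system of $N$ with sections $\zeta_s=(z_{s,i})_{i<\lambda}$. Closing off in $\omega$ steps, choose a free submodule $X_0\subseteq X^N$ and a set $B_0\subseteq B^N$, both of power $|A|+\lambda$, with the following properties. Here $I_0=X_0\cup B_0$ and $S_0=I_0^{<\omega}\times\lambda$.

(a) If $F\subseteq I_0$ is finite and $a_b$ is not legal on $F$, then $b\in B_0$.

(b) $A$ is contained in the set
$$M=I_0\ \cup\bigcup_{s\in S_0,\ i<\lambda}\bigl(z_{s,i}+[B_0]^{<\omega}\bigr)\ \cup\bigcup_{s\in S_0,\ b\in B_0}W_{s,b}.$$

The substructure $M$ is a frame of power $|A|+\lambda$, and the given system restricts to it. So $M\in K$, and (a) gives $M\prec N$. Since the language has power $\lambda$, we get $LS(K)=\lambda$. □

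## 4. Categoricity

We first describe all frames explicitly. Let $X$ and $B$ be disjoint and as in 3.1 (i), and let $a=(a_b)_{b\in B}$ be any family of functions $a_b:I^{<\omega}\to\theta^5$. For $s=(t,j)$, let $\epsilon_{s,b}=1$ if $j$ belongs to the code of $a_b(t)$, and let $\epsilon_{s,b}=0$ otherwise.

We define a frame $M(X,B,a)$. Its fibres, made disjoint by tags, are
$$Z_{s,i}=\{(s,i,u):u\in[B]^{<\omega}\},\qquad W_{s,b}=\{(s,b,v):v\in E\}.$$
The groups act by translation, and
$$e\bigl((s,i,u),(s,b,v)\bigr)=[b\in u]+[i\in v]+[i=0]\,\epsilon_{s,b}.$$
The elements $(s,i,\emptyset)$ form a system, which we call the *zero system*. Its values are the given functions $a_b$.

If $X'\subseteq X$ is a free submodule of rank $\ge\lambda$, we write $M(X',B,a)$ for the frame built from the restrictions of the $a_b$. It is a substructure of $M(X,B,a)$.

**4.1 Lemma.**

(i) *If a frame $M$ has a system with values $a$, then $M\cong M(X^M,B^M,a)$.*

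(ii) *If $|B^M|=\lambda$, then $M$ has a system all of whose bits $\epsilon(\zeta_s,b)$ are $0$.*

**Proof.** (i): Translating by an element of $E$, we find $w_{s,b}\in W_{s,b}$ such that $\operatorname{supp}(\zeta_s,w_{s,b})$ is $\emptyset$ or $\{0\}$, according to its parity. Write $\zeta_s=(z_{s,i})_{i<\lambda}$. The map sending $(s,i,u)$ to $z_{s,i}+u$ and $(s,b,v)$ to $w_{s,b}+v$, and fixing $I$, is an isomorphism.

(ii): Fix an injection $\iota:B^M\to\lambda$. Let $\zeta=(z_i)_{i<\lambda}$ be a section which is finitary everywhere. For each $b$ with $\epsilon(\zeta,b)=1$, replace $z_{\iota(b)}$ by $z_{\iota(b)}+\{b\}$. For such $b$ the support at $b$ changes in the single place $\iota(b)$. For all other $b$ it does not change. So the new section is finitary everywhere, and all its bits are $0$. □

**4.2 Lemma.** *If $M\in K$ and $|B^M|>\lambda$, then $M$ has power $<h(\theta)$.*

**Proof.** Fix a system and distinct $b_\beta\in B^M$, $\beta<\theta$. Let $c_\beta,r_\beta$ be the first two coordinates of $a_{b_\beta}$. A subset of $\theta$ of power $\le\lambda$ is bounded. So by 3.3 (i) and 3.4 (i), Lemma 2.2 applies with $Y=I^M$ and $T=\theta$. It gives $|I^M|<\mu_\alpha$ for some $\alpha<(2^\theta)^+$. □

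**4.3 Theorem.** *$K$ is categorical in $\lambda$ and in every $\mu\ge h(\theta)$.*

**Proof.** Every frame with $|B|=\lambda$ belongs to $K$. So $K$ has models in all cardinals $\ge\lambda$.

Let $M\in K$ have power $\mu$, where $\mu=\lambda$ or $\mu\ge h(\theta)$. Then $|B^M|=\lambda$, by Lemma 4.2 in the second case. So $X^M$ is free of rank $\mu$. By Lemma 4.1, $M\cong M(X^M,B^M,a)$, where every $a_b(t)$ is the quintuple coded by the empty set. The isomorphism type of this frame depends only on $\mu$. □

## 5. Failure of tameness

It remains to prove Theorem 1.2 (iii). Fix $\chi<h(\lambda)$. We may assume that $\chi\ge\theta$.

Apply Corollary 2.4 to a set of power $\chi$, and call the resulting objects $c^1$, $r^1_\beta$, $\gamma$ and $g$. Put $\nu=\mu_{\gamma+1}+\chi$. Then $\nu<h(\lambda)$.

Let $X$ be a free $\mathbb Z/4$-module of rank $\nu$. Add two free generators and put
$$X^*=X\oplus\langle x_0\rangle\oplus\langle x_1\rangle,\qquad y_0=x_0,\qquad y_1=x_0+2x_1,\qquad X_\ell=X\oplus\langle y_\ell\rangle.$$
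The modules $X_0$ and $X_1$ are free, and both contain $o=2y_0=2y_1$.

Define $k:X^*\to\{0,1\}$ by letting $k(y)=1$ iff $y\in X+y_1$ or $y\in X-y_1$. Then $k$ vanishes on $X_0$. On $X_1$, the value $k(x+my_1)$ is the parity of $m$. Hence

$(*)$ if $y,y'$ lie in the same $X_\ell$ and $2y=2y'$, then $k(y)=k(y')$.

Let $B$ be a copy of $\theta$ disjoint from $X^*$. Apply Corollary 2.4 to $X^*\cup B$, and call the resulting colourings $c^0$ and $r^0_\beta$. For $\beta\in B$ and $t\in(X^*\cup B)^{<\omega}$ put
$$a_\beta(t)=\bigl(c^0(t),\,r^0_\beta(t),\,0,\,0,\,d_\beta(t)\bigr).$$
Here $d_\beta(\emptyset)=g(\beta)$, $d_\beta(y)=k(y)$ for $y\in X^*$, and $d_\beta(t)=0$ in all other cases. Let
$$M=M(X,B,a),\qquad N_\ell=M(X_\ell,B,a).$$
By $(*)$ these frames have no mixed pairs, so by Corollary 2.4 (i) they belong to $K$. They have the same sort $B$, and so $M\prec N_\ell$. We put $p_\ell=\mathrm{tp}(o/M;N_\ell)$.

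For $N\succ M$ and $y\in X^N$, choose a system of $N$ which extends the zero system of $M$. For $\beta\in B^M$, let $D_N(y)(\beta)$ be the last coordinate of its value at $\beta$ on the one-term sequence $y$. Thus $D_N(y)$ is a function from $\theta$ to $\theta$. By Lemma 3.2 (ii), changing the system changes this function only on a bounded set.

**5.1 Lemma.** *If $M\prec N$, $y,y'\in X^N$ and $2y=2y'$, then $D_N(y)$ and $D_N(y')$ agree on a club.*

**Proof.** Fix a system as above, and write its value at $\beta\in B^M$ as $(c_\beta,r_\beta,c'_\beta,r'_\beta,d'_\beta)$. Since it extends the zero system of $M$, we have $d'_\beta(\emptyset)=g(\beta)$.

Assume that $T=\{\beta:d'_\beta(y)\ne d'_\beta(y')\}$ is stationary. For $\beta\in T$ the pair $y,y'$ is mixed. Let $F\subseteq X$ be finite. Since $N\in K$, the value at $\beta$ is legal on $F\cup\{y,y'\}$ for all large enough $\beta$. So for all large enough $\beta\in T$, the functions
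$$t\mapsto c'_\beta(y,y',t),\qquad t\mapsto r'_\beta(y,y',t)$$
form a pair ranked on $F$, and $r'_\beta(y,y')\le g(\beta)$.

By Corollary 2.4 (ii), the function $f(\beta)=r'_\beta(y,y')$ satisfies $\|f\|_T\le\|g\|_T\le\gamma$. Lemma 2.2 now gives $|X|<\mu_{\gamma+1}\le\nu$, a contradiction. □

**5.2 Lemma.** *$p_0\ne p_1$.*

**Proof.** We attach an invariant to each triple $(v,M,N)$. If $v\in2X^N$, it is the class of $D_N(y)$ modulo the club filter, where $y\in X^N$ and $2y=v$. By Lemma 5.1 this does not depend on $y$. If $v\notin2X^N$, the invariant is a fixed extra symbol.

Let $f:N\to N'$ be a $K$-embedding which is the identity on $M$. The condition $v\in2X^N$ says that $v\in X^N$ and $2v=0$, so $f$ preserves and reflects it. Also $f$ carries a system of $N$ to a system of $f[N]$, which extends to a system of $N'$. The bits at the points of $B^M$ are unchanged. Hence $D_{N'}(f(y))$ and $D_N(y)$ agree outside a bounded set.

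So directly equivalent triples have the same invariant, and the invariant depends only on the Galois type. For $p_\ell$ it is the class of the constant function $k(y_\ell)=\ell$. □

**5.3 Lemma.** *If $P\prec M$ has power $\le\chi$, then $p_0\restriction P=p_1\restriction P$.*

**Proof.** Choose a free submodule $X'\subseteq X$ of rank $\chi$ containing $X^P$. Put
$$X''=X'\oplus\langle x_0\rangle\oplus\langle x_1\rangle,\qquad N'_\ell=M(X'\oplus\langle y_\ell\rangle,B,a).$$
Then $N'_\ell\prec N_\ell$ and $P\subseteq N'_\ell$. By (A2), $P\prec N'_\ell$.

Since $|X''|=\chi$, we may assume that $c^1$ and the $r^1_\beta$ are defined on $(X'')^{<\omega}$. Restrict each $a_\beta$ to $(X''\cup B)^{<\omega}$, and change it as follows. Whenever $y,y'\in X''$, $2y=2y'$, $k(y)\ne k(y')$ and $t\in(X'')^{<\omega}$, replace the third and fourth coordinates of $a_\beta(y,y',t)$ by $c^1(t)$ and $r^1_\beta(t)$. Call the result $a'_\beta$, and put $N'=M(X'',B,a')$.

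Let $F\subseteq X''\cup B$ be finite. For all large enough $\beta$, the function $a'_\beta$ satisfies 3.3 (i) on $F$, by the choice of $c^0$ and $r^0_\beta$. It satisfies 3.3 (ii) by the choice of $c^1$ and $r^1_\beta$, and because $r^1_\beta(\emptyset)=g(\beta)=d_\beta(\emptyset)$. So $N'\in K$.

By $(*)$, no value on a sequence from $I^{N'_\ell}$ was changed. Hence $N'_\ell\subseteq N'$, and so $N'_\ell\prec N'$. Therefore
$$\mathrm{tp}(o/P;N_0)=\mathrm{tp}(o/P;N'_0)=\mathrm{tp}(o/P;N')=\mathrm{tp}(o/P;N'_1)=\mathrm{tp}(o/P;N_1).\qquad\square$$

**Proof of Theorem 1.2.** Part (i) is Lemma 3.5, and part (ii) is Theorem 4.3. By Lemmas 5.2 and 5.3, $K$ is not χ-tame. □

**5.4 Corollary.** *The conjecture of Grossberg and VanDieren implies that $2^\lambda>\lambda^+$ for every infinite $\lambda$. In particular it is false in each of the following cases:*

(i) *CH holds, and then there is a counterexample in a countable language;*

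(ii) *$0^\sharp$ does not exist;*

(iii) *there is a strongly compact cardinal.*

**Proof.** The first statement and (i) follow from Theorem 1.2. If $0^\sharp$ does not exist, then $2^\lambda=\lambda^+$ for every singular strong limit $\lambda$, by Jensen's covering theorem. By Solovay's theorem [So], the same equality holds for every singular strong limit $\lambda$ above a strongly compact cardinal. □

Two problems are left open. Concerning the first, it is consistent relative to large cardinals that GCH fails everywhere [FW].

**5.5 Question.** *Can the conjecture be refuted in ZFC alone?*

The present method needs some hypothesis. The models of $K$ with $|B|>\lambda$ form an AEC with Löwenheim–Skolem number $\lambda^+$ and without arbitrarily large models. Their sizes are therefore bounded below $h(\lambda^+)$. If $2^\lambda=2^{\lambda^+}$, this bound is below $h(\lambda)$.

**5.6 Question.** *Assume $2^\lambda=\lambda^+$. Is every AEC with Löwenheim–Skolem number $\lambda$ which is categorical in all large cardinals χ-tame for some $\chi<h(\lambda^+)$?*
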